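\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\begin{center}
{\Large\bf Chaotic Monte Carlo computation: one generator with nearly optimal convergence for all smooth integrands}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Umeno found that a chaotic random-number generator can reduce the mean square error of Monte Carlo integration from $1/N$ to $1/N^2$ when the integrand is matched to the generator. We remove the matching and go beyond the rate $1/N^2$. In each dimension we construct one dynamical system, isomorphic to a Bernoulli shift and with an absolutely continuous invariant measure, that serves all integrands. Its ordinary time average has mean square error $o(1/N)$ for every square-integrable integrand, and $O(1/N^2)$ for every integrand of mixed smoothness $r>1/2$. With one fixed smooth weighting of the same orbit, the mean square error is $N^{-1-2r}$ up to a power of $\ln N$, simultaneously for all $r\ge0$. No randomized algorithm has a better exponent, and the threshold $1/2$ cannot be lowered. This generator has infinite entropy. We also give a piecewise-linear mixing map with largest Lyapunov exponent $\ln2$ that attains $O(1/N^2)$ for all integrands with $r>1$.

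\section{Introduction}
Chaos is attractive for computation because a deterministic rule supplies numbers that look random, and the correlations among these numbers can be put to work. Umeno \cite{umeno} demonstrated this for Monte Carlo integration. He called a computation \emph{superefficient} if its mean square error after $N$ steps is $O(1/N^2)$. For systems with rapidly decaying correlations, he showed that this happens exactly when the diffusion coefficient of the integrand vanishes, and he gave examples for the Chebyshev maps. The condition is very restrictive. Superefficiency means that the centered integrand is a coboundary $g\circ F-g$ with $g\in L^2$ \cite{leonov}. For every Chebyshev map it already fails for the integrand $x$.

Later work adapts one side of the problem to the other. Yang, Yao, Umeno and Biglieri \cite{yang} modify the integrand, using estimates of its expansion coefficients, to make it approximately superefficient. In ergodic theory one chooses the map to suit one given function \cite{kwapien,adams} or finitely many \cite{ber}. Smoothly weighted time averages converge faster than any power along Diophantine quasiperiodic orbits, but Das and Yorke \cite{das} remark that the weights give no advantage along chaotic orbits.

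Without chaos, the best possible rate is known. For mixed smoothness $r$, no randomized algorithm has mean square error of smaller order than $N^{-1-2r}$ \cite{bakhvalov}. Randomized Frolov rules attain this order \cite{krieg,ullrich}, and median lattice rules nearly attain it \cite{goda}. Ercan \cite{ercan} recently obtained optimal equal-weight rules for isotropic Sobolev spaces by vector balancing. These methods build a separate point set for each $N$.

Our aim is to show that \emph{a single chaotic orbit reaches the optimal exponent for every smoothness at once}. To our knowledge, no mixing generator was known to do so.

The construction uses several earlier ideas. Repelling a sampler from its own past underlies metadynamics \cite{laio}, herding \cite{welling}, self-repelling diffusions \cite{benaim} and self-avoiding samplers on finite spaces \cite{ding}. Moving an error away from low frequencies by feedback is the principle of $\Sigma\Delta$ modulation \cite{dd}. Spectra that vanish to high order are also studied for spatial point processes \cite{lotz}. What we add is an infinite cascade of bounded feedback registers. It cancels every Fourier mode to infinite order, and it obeys an energy inequality that makes the whole system Bernoulli.

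Section 2 sets up the algorithm and its limits, and Section 3 states the main theorem. Section 4 constructs the generator, and Section 5 estimates its error. Section 6 treats the piecewise-linear map. Section 7 gives a physical interpretation, and Section 8 concludes. Two lemmas are proved in the appendices.

\section{Chaos-Based Monte Carlo Algorithm with Weights}
We integrate real functions $B$ over $\T^s=\mathbb{R}^s/\Z^s$. This covers Umeno's integrals over $[-1,1]^s$ with the Chebyshev density, because substituting $\cos2\pi x_i$ for the $i$-th variable turns any smooth integrand on that cube into a smooth one on $\T^s$. Put
\[
e_k(x)=e^{2\pi\mathrm{i}k\cdot x},\qquad \nu(k)=\prod_{i=1}^s\max(1,|k_i|),\qquad
\|B\|_{H^r}^2=\sum_{k\in\Z^s}\nu(k)^{2r}|\hat B(k)|^2 .
\]
Thus $H^r$ is the Sobolev space of mixed smoothness $r$.

A generator is a map $F$ with an invariant probability density, together with a rule for reading a point $X_n\in\T^s$ from the $n$-th state. For real weights $h_0,\dots,h_{N-1}$ with sum $1$, the mean square error is
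\begin{equation}
\sigma_h(N)=\E\Bigl[\sum_{n=0}^{N-1}h_nB(X_n)-\int_{\T^s}B\,dx\Bigr]^2 ,
\end{equation}
where the initial state is drawn from the invariant density. We say that the weights have \emph{order $m$ with constant $A$} if $\phi(z)=\sum_nh_nz^n$ satisfies
\begin{equation}\label{order}
|\phi(z)|\le A\min\{1,(N|z-1|)^{-m}\}\qquad(|z|=1).
\end{equation}
Equal weights have order $1$ with $A=2$. We write $\sigma(N)$ for their error.

The \emph{smooth weights} are proportional to $\psi(\frac{n+1}{N+1})$, where $\psi(t)=e^{-1/(t(1-t))}$ on $(0,1)$ and $\psi=0$ elsewhere \cite{das}. We write $\sigma_\psi(N)$ for their error. Their $m$-th differences have absolute sum $O(N^{-m})$. Hence they have every order $m$, with a constant depending only on $m$.

Weights alone do not help the Chebyshev maps $T_p$. For $B(x)=x$ the observations $T_{p^n}(X_0)$ are orthogonal, so $\sigma_h(N)=\frac12\sum h_n^2\ge1/(2N)$.

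Two classical limits apply to every generator with uniformly distributed $X_n$. First, consecutive sums differ by one observation, so
\begin{equation}\label{low1}
N\sqrt{\sigma(N)}+(N+1)\sqrt{\sigma(N+1)}\ge\Bigl\|B-\int B\,dx\Bigr\|_2 .
\end{equation}
Equal weights therefore never give $o(1/N^2)$ for a nonconstant integrand. Second, every randomized algorithm using $N$ values of $B$ has
\begin{equation}\label{low2}
\sup_{\|B\|_{H^r}\le1}(\text{mean square error})\ge c_rN^{-1-2r}.
\end{equation}
We recall Bakhvalov's argument \cite{bakhvalov}. Take $B=\sum_{j=0}^{2N-1}\pm\psi(2Nx_1-j)$ with independent random signs. Its $H^r$ norm is $O(N^r)$. At least $N$ signs remain unseen, and they contribute a variance of order $1/N$.

\section{Universal Superefficiency}
\begin{theorem}[Universal superefficiency]\label{main}
For every $s\ge1$ there is an invertible measurable map $F$ of $\T^s\times[0,1]$, defined up to a null set, with an invariant density $\frac12\le\rho\le\frac32$ and the following properties.
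\begin{enumerate}
\item[(i)] The system is isomorphic to a Bernoulli shift, and so it is mixing. The $\T^s$-component $X_n$ of the $n$-th state is uniformly distributed.
\item[(ii)] Let $m\ge1$ be an integer and $b=5m+2s+7$. For all $N\ge1$, all weights of order $m$ with constant $A$, and all $B\in L^2(\T^s)$,
\begin{equation}\label{master}
\sigma_h(N)\le\frac{CA^2}{N}\sum_{k\ne0}|\hat B(k)|^2
\min\Bigl\{1,\frac{\nu(k)\ln^b(2+\nu(k))}{N}\Bigr\}^{2m-1},
\end{equation}
where $C$ depends only on $s$ and $m$.
\end{enumerate}
\end{theorem}
The map does not depend on $B$, $N$, $m$ or the weights.

\begin{corollary}\label{cor}
For this map, with constants depending only on $s$ and $r$:
\begin{enumerate}
\item[(a)] $N\sigma(N)\to0$ for every $B\in L^2$.
\item[(b)] $\sigma(N)\le C\|B\|_{H^r}^2N^{-2}$ for every $r>1/2$.
\item[(c)] $\sigma_\psi(N)\le C\|B\|_{H^r}^2N^{-1-2r}(\ln N)^{2rb}$ for every $r\ge0$ and $N\ge2$, where $b$ corresponds to $m=\lceil r+1/2\rceil$.
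\item[(d)] For $B\in C^\infty$ and almost every initial state, the smoothly weighted average converges faster than every power of $1/N$.
\end{enumerate}
\end{corollary}
To deduce these statements, first take $m=1$ in (\ref{master}). Dominated convergence gives (a), and $\nu\ln^b(2+\nu)\le C\nu^{2r}$ gives (b). For (c), note that $2r\le2m-1$. The last factor in (\ref{master}) is thus at most $(\nu(k)/N)^{2r}\ln^{2rb}(2+N)$, whether $\nu(k)\le N$ or $\nu(k)>N$. Part (d) follows from (c) by Markov's inequality and the Borel--Cantelli lemma.

By (\ref{low1}) the rate in (b) is optimal. By (\ref{low2}) the bound (b) is impossible for $r<1/2$, and the exponent in (c) is optimal. Since $\rho\ge\frac12$, the bounds lose at most a factor $2$ if the initial state is drawn from Lebesgue measure. Table 1 compares the rates.

\begin{center}
{\bf Table 1: Mean square errors in dimension $s$}\\[2mm]
\begin{tabular}{|l|l|l|}
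\hline
Method & Integrands & Order\\ \hline
Chebyshev maps & general smooth & $N^{-1}$\\
Chebyshev maps \cite{umeno} & matched to the map & $N^{-2}$\\
Low-discrepancy sequences & bounded variation & $N^{-2}(\ln N)^{2s}$\\
Theorem \ref{main}, equal weights & all of $H^r$, $r>1/2$ & $N^{-2}$\\
Theorem \ref{main}, smooth weights & all of $H^r$, $r\ge0$ & $N^{-1-2r}(\ln N)^{2rb}$\\
Lower bound, any method & unit ball of $H^r$ & $N^{-1-2r}$\\ \hline
\end{tabular}
\end{center}

\section{A Generator with Dynamical Feedback}
The generator has \emph{levels} $l=M,M+1,\dots$. The integer $M$ depends only on $s$. It is chosen so large that the finitely many inequalities asserted below for large $l$ hold for all $l\ge M$. Put
\[
L_l=(l!)^5,\quad \gamma_l=1/L_l,\quad c_l=l^{-2},\quad K_l=L_l\,l^{-2s-7},
\]
\[
\Gamma_l=\{k\ne0:\nu(k)\le K_l\},\qquad \Gamma_{M-1}=\emptyset .
\]
The sets $\Gamma_l$ increase. The number $d_l$ of elements of $\Gamma_l$ is at most $C_sK_l(1+\ln K_l)^{s-1}$, and $\ln L_l\le5l\ln l$. For large $M$ we therefore have
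\begin{equation}\label{par}
\gamma_ld_l\le l^{-7},\qquad \sum_{l\ge M}c_l\le\frac1{2s},\qquad \prod_{l\ge M}(1-\gamma_l)^{-1}\le2 .
\end{equation}

For $1\le i\le s$, let $\Gamma_l^i$ consist of the $k\in\Gamma_l$ whose last nonzero entry is $k_i$. Let $V_l^i$ be the space of real trigonometric polynomials with frequencies in $\Gamma_l^i$. These depend only on $x_1,\dots,x_i$ and have mean zero in $x_i$. Let $\Pi_l^i$ be the $L^2$ projection onto $V_l^i$, and let $D_l^i=\sum_{k\in\Gamma_l^i}e_k$. For functions whose frequencies lie in $\bigcup_l\Gamma_l^i$ we use the Hilbert norm
\[
\|g\|_*^2=\sum_k\frac{|\hat g(k)|^2}{(2\pi k_i)^2}\le\|g\|_\infty^2 .
\]
Let $P_l^i$ be the nearest-point projection, \emph{in this norm}, from $V_l^i$ onto the compact convex set
\[
\cC_l^i=\{g\in V_l^i:\|g\|_\infty\le c_l\}.
\]
This projection does not increase $\|\cdot\|_*$-distances.

At time $n$ the generator holds registers $w_l^i(n)\in\cC_l^i$. Define
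\[
S_l^i=\sum_{j=M}^lw_j^i,\qquad S^i=\sum_{j\ge M}w_j^i,\qquad p^i=1-S^1-\dots-S^i,\qquad p^0=1 .
\]
By (\ref{par}), $p^i$ is a continuous probability density on $\T^i$ with values in $[\frac12,\frac32]$. Its marginal on $\T^{i-1}$ is $p^{i-1}$.

Let $Y_n$, $n\in\Z$, be independent and uniform on $[0,1)^s$, and let $\cF_n$ be generated by $Y_{n-1},Y_{n-2},\dots$. In the solution constructed below, the registers at time $n$ are $\cF_n$-measurable. Each time step has two parts.

\medskip\noindent\emph{Sampling.} Let $G^i$ be the primitive of $S^i(n)$ in $x_i$ with mean zero in $x_i$. For $i=1,\dots,s$ in turn, write $X_{n,<i}$ for the coordinates already chosen, and solve
\begin{equation}\label{sample}
p^{i-1}(X_{n,<i})\,(t-Y_{n,i})-G^i(X_{n,<i},t)=0 .
\end{equation}
Set $X_{n,i}=t\bmod1$. The left side has $t$-derivative $p^i\ge\frac12$, so the real solution $t$ is unique. The map $X_{n,i}\mapsto Y_{n,i}\bmod1$ is a circle diffeomorphism with derivative $p^i/p^{i-1}$. Hence, given $\cF_n$, the point $(X_{n,1},\dots,X_{n,i})$ has density $p^i$. This is a periodic form of Rosenblatt's transformation \cite{rosenblatt}.

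\medskip\noindent\emph{Feedback.} Put
\begin{align}
\xi_l^i(n)&=D_l^i(\cdot-X_n)+\Pi_l^iS^i(n),\label{xi}\\
w_l^i(n+1)&=P_l^i\bigl[w_l^i(n)+\gamma_l\{\xi_l^i(n)-S_l^i(n)\}\bigr].\label{feed}
\end{align}
The conditional mean of $D_l^i(\cdot-X_n)$ given $\cF_n$ is $-\Pi_l^iS^i(n)$. Thus $\xi_l^i(n)$ is a martingale difference. In words, each register adds a bump at the latest point, which lowers the sampling density there, and it also accumulates the contents of the slower registers.

\begin{lemma}\label{exist}
Equations (\ref{sample})--(\ref{feed}) have a solution for all $n\in\Z$ in which each $w_l^i(n)$ is a fixed measurable function of $(Y_{n-1},Y_{n-2},\dots)$.
\end{lemma}
We say that a register is \emph{clipped} at step $n$ if the projection in (\ref{feed}) moves its argument.
\begin{lemma}\label{rare}
In this solution, $w_l^i$ is clipped at a given step with probability at most $e^{-l^2}$.
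\end{lemma}
The proofs are in Appendices A and B.

We can now define the map $F$. Encode $(Y_n)_{n\ne0}$ as one uniform number $u\in[0,1]$ by interleaving binary digits. For fixed $u$, the map $Y_0\mapsto X_0$ is a bijection. Hence $(Y_n)_{n\in\Z}\mapsto(X_0,u)$ is a bijection up to null sets. It carries the product measure to the measure with density $\rho(x,u)=p^s(x)$, where $p^s$ is taken at time $0$.

Let $F$ be the shift of the sequence $(Y_n)$, written in the coordinates $(x,u)$. It is Bernoulli by construction, and the first component of $F^n(X_0,u)$ is $X_n$. It remains to prove (\ref{master}) and the uniform distribution of $X_n$.

\section{Superefficiency: A Case of General Integrands}
In this section a symbol without the superscript $i$ denotes the sum over $i$, and $(\cdot,\cdot)$ is the inner product of $L^2(\T^s)$. Write (\ref{feed}) as
\begin{equation}\label{lin}
w_l(n+1)-w_l(n)=\gamma_l\{\xi_l(n)-S_l(n)-\kappa_l(n)\},
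\end{equation}
where $\gamma_l\kappa_l^i$ is the part removed by $P_l^i$. The argument of $P_l^i$ has supremum norm at most $c_l+\gamma_l(2d_l+1)\le1$, so $\|\kappa_l^i\|_\infty\le2L_l$. The components $\kappa_l^i$ are orthogonal, and Lemma \ref{rare} gives
\begin{equation}\label{kappa}
\E\|\kappa_l(n)\|_2^2\le4sL_l^2e^{-l^2}.
\end{equation}

\medskip\noindent\emph{The cascade as a filter.} Let $B$ be a real trigonometric polynomial with mean zero. Write it as a finite sum $\sum_jB_j$, where $B_j$ has frequencies in $\Gamma_j\setminus\Gamma_{j-1}$. Define
\[
\eta_j=B_j(X_0)-\E[B_j(X_0)\mid\cF_0]=B_j(X_0)+(S(0),B_j),
\]
\[
R_{j,l}=\eta_j-(S_l(0),B_j)\qquad(l\ge j-1),
\]
with $S_{M-1}=0$. Then $R_{j,j-1}=\eta_j$, and $R_{j,l}\to B_j(X_0)$ uniformly as $l\to\infty$.

Let $U$ be the unitary operator that advances time by one step. For $l\ge j$ we have $(\xi_l(0),B_j)=\eta_j$. Pairing (\ref{lin}) with $B_j$ therefore gives
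\[
(U-1)(R_{j,l-1}-R_{j,l})=\gamma_l\{R_{j,l}-(\kappa_l(0),B_j)\}.
\]
Equivalently,
\begin{equation}\label{step}
R_{j,l}=Q_l(U)R_{j,l-1}+\{1-Q_l(U)\}(\kappa_l(0),B_j),\qquad Q_l(z)=\frac{z-1}{z-1+\gamma_l}.
\end{equation}
On the unit circle, $|z-1+\gamma|^2=\gamma^2+(1-\gamma)|z-1|^2$. Hence
\[
|Q_l|\le\min\{(1-\gamma_l)^{-1/2},L_l|z-1|\},\qquad|1-Q_l|\le1 .
\]

Take $J$ so large that $j+m-1\le J$ whenever $B_j\ne0$. Put $\Theta_j=\prod_{l=j}^JQ_l$ and $\Theta_{J+1}=1$. By (\ref{par}) we always have $|\Theta_j|\le2$. Using the second bound on $|Q_l|$ for the first $m$ factors, we also get
\begin{equation}\label{theta}
|\Theta_j(z)|\le2\min\{1,(L_{j+m-1}|z-1|)^m\}\qquad\text{if }j+m-1\le J .
\end{equation}
Iterate (\ref{step}), sum over $j$, and apply $\phi(U)$. Since $\kappa_l$ has frequencies in $\Gamma_l$, the result is
\begin{equation}\label{split}
\phi(U)\sum_jR_{j,J}=\sum_j(\phi\Theta_j)(U)\eta_j+\sum_{l=M}^J\bigl(\phi\,\Theta_{l+1}(1-Q_l)\bigr)(U)\,(\kappa_l(0),B).
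\end{equation}
As $J\to\infty$, the left side tends to the integration error $\sum_nh_nB(X_n)$. We estimate the two sums on the right.

\medskip\noindent\emph{The martingale term.} Expand $\phi\Theta_j=\sum_{n\in\Z}a_j(n)z^n$. The coefficients are real and absolutely summable. With $g_n=\sum_ja_j(n)B_j$, the first sum in (\ref{split}) equals
\[
\sum_n\{g_n(X_n)-\E[g_n(X_n)\mid\cF_n]\}.
\]
These terms are orthogonal, and the conditional density of $X_n$ is at most $\frac32$. The mean square of the sum is therefore at most
\[
\frac32\sum_n\|g_n\|_2^2=\frac32\sum_j\|B_j\|_2^2\int_{-\pi}^{\pi}|\phi\Theta_j|^2(e^{\mathrm{i}\theta})\,\frac{d\theta}{2\pi}.
\]
Put $\Lambda=L_{j+m-1}$. By (\ref{order}) and (\ref{theta}),
\[
|\phi\Theta_j|\le
\begin{cases}
2A\min\{1,(N|z-1|)^{-m}\},&\Lambda\ge N,\\
2A(\Lambda/N)^m\min\{1,(\Lambda|z-1|)^{-m}\},&\Lambda<N.
\end{cases}
\]
For $a>0$, the integral of $\min\{1,(a|z-1|)^{-2m}\}$ over the circle is $O(1/a)$. In both cases the integral of $|\phi\Theta_j|^2$ is thus at most $CA^2N^{-1}\min\{1,\Lambda/N\}^{2m-1}$.

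\medskip\noindent\emph{The clipping term.} If $l+m\le J$, the $l$-th multiplier in the second sum is bounded by $2A(L_{l+m}/N)^m$. The remaining $m$ multipliers are bounded by $2A$, and by (\ref{kappa}) their terms tend to zero as $J\to\infty$. By the spectral theorem and (\ref{kappa}), the root mean square of the second sum is in the limit at most
\[
4\sqrt s\,A\,\|B\|_2\,N^{-m}\sum_{l\ge M}L_{l+m}^mL_le^{-l^2/2}.
\]
The series converges for every $m$, because $\ln L_l=O(l\ln l)$.

\medskip\noindent\emph{Conclusion.} Since $N^{-2m}\le N^{-1}\min\{1,\Lambda/N\}^{2m-1}$, the two estimates combine to
\begin{equation}\label{shell}
\sigma_h(N)\le\frac{CA^2}{N}\sum_j\|B_j\|_2^2\min\{1,L_{j+m-1}/N\}^{2m-1}.
\end{equation}
Let $k\in\Gamma_j\setminus\Gamma_{j-1}$ with $j>M$. Then $\nu(k)>K_{j-1}$, so $j\le C\ln(2+\nu(k))$ and
\[
L_{j+m-1}\le(j+m)^{5m}j^{2s+7}K_{j-1}\le C\nu(k)\ln^b(2+\nu(k)).
\]
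For $j=M$ the outer inequality holds after enlarging $C$. This proves (\ref{master}) for trigonometric polynomials.

For such $B$ with mean zero, stationarity gives $|\E B(X_0)|^2\le\sigma(N)\to0$. Hence $X_0$ is uniform. It follows that the root mean square of $B(X_n)$ is $\|B\|_2$, so (\ref{master}) extends to all of $L^2$ by approximation. Theorem \ref{main} is proved.

\section{Superefficiency: A Case of a Piecewise-Linear Map}
If only the rate $1/N^2$ is wanted and more smoothness is available, a much simpler generator suffices. We let the doubling map choose between two rotations. On $[0,1)\times\T^s\times\T^s$ define
\[
F(u,x,y)=\begin{cases}(2u,\ x+\alpha,\ y),&u<1/2,\\(2u-1,\ x,\ y+\beta),&u\ge1/2.\end{cases}
\]
Read off $X=x$ in the first case and $X=y$ in the second. This map preserves Lebesgue measure, and its largest Lyapunov exponent is $\ln2$.

\begin{theorem}\label{second}
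For almost every $(\alpha,\beta)$ this map is mixing, and
\[
\sigma(N)\le C\|B\|_{H^r}^2N^{-2}
\]
for all $r>1$, $B\in H^r$ and $N\ge1$. Here $C$ depends on $\alpha$, $\beta$ and $r$.
\end{theorem}
For mixing it is enough to test functions $a(u)e_k(x)e_{k'}(y)$, where $a$ depends on the first $q$ binary digits of $u$. Two such functions with different $(k,k')$ are orthogonal at every time lag. If they share $(k,k')\ne0$, independence of the digits shows that their correlation at lag $n\ge q$ is a constant times $\lambda^{n-q}$, where
\[
\lambda=\tfrac12\{e_k(\alpha)+e_{k'}(\beta)\}.
\]
For almost every $(\alpha,\beta)$, none of the numbers $k\cdot\alpha-k'\cdot\beta$ with $(k,k')\ne0$ is an integer, and then $|\lambda|<1$. If $(k,k')=0$, the two functions are independent at lags $n\ge q$. This proves mixing.

For $r>1$ the series $\sum\nu(k)^{-r}$ converges. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $|e_k(\alpha)-1|\ge c(\alpha,r)\nu(k)^{-r}$ for all $k\ne0$ and all $r>1$. Hence
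\[
g_\alpha=\sum_{k\ne0}\frac{\hat B(k)}{e_k(\alpha)-1}\,e_k
\]
has $\|g_\alpha\|_2\le C\|B\|_{H^r}$, and the same holds for $\beta$. Put $g(u,x,y)=g_\alpha(x)+g_\beta(y)$. On both branches of $F$ we have $B(X)-\int B\,dx=g\circ F-g$. The time sum telescopes, so $\sigma(N)\le4\|g\|_2^2/N^2$. This completes the proof.

\section{Physical Meaning of Universal Superefficiency}
Umeno \cite{umeno} regards $B(X_n)-\int B\,dx$ as the velocity of a particle, whose diffusion coefficient is $\lim N\sigma(N)/2$. For the generator of Theorem \ref{main}, Corollary \ref{cor}(a) says that this coefficient vanishes for \emph{every} square-integrable observable. Corollary \ref{cor}(b) says that the mean square displacement stays bounded when $r>1/2$.

More is true for $B\in C^\infty$. The smooth weights are positive, so $|\phi(e^{\mathrm{i}\theta})|\ge\frac12$ for $|\theta|\le1/N$. The power of the velocity in this frequency band is therefore at most $4\sigma_\psi(N)$, which is smaller than every power of $1/N$. By the spectral theorem, for every $m$ there is a square-integrable $g_m$ with
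\[
B(X_0)-\int B\,dx=(U-1)^mg_m .
\]
With suitable initial values, the position, its running sum, and all further running sums are thus stationary.

This order is hardly visible in a single step. Even when the whole past is known, the next point has a density between $\frac12$ and $\frac32$. The cancellation comes from weak correlations spread over all the time scales $L_l$.

\section{Summary and Conclusions}
Superefficiency does not require a match between the integrand and the dynamics. One Bernoulli generator has equal-weight mean square error $O(1/N^2)$ on all of $H^r$ for $r>1/2$. With fixed smooth weights, the same orbit has the optimal exponent $1+2r$ for every $r\ge0$. Neither exponent depends on the dimension.

Some limitations remain. The map of Theorem \ref{main} uses an auxiliary coordinate and has infinite entropy, and we claim only measurability for it and for its density. The bounds count evaluations of the integrand, not the cost of running the infinite cascade. Their constants depend on $s$ and are large. We have not removed the logarithm in Corollary \ref{cor}(c), which Frolov rules avoid, and we have not decided the endpoint $r=1/2$ in Corollary \ref{cor}(b). Theorem \ref{second} gives an elementary generator for the rate $1/N^2$. Whether a mixing generator of finite entropy can attain all the exponents $1+2r$ is left open.

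\appendix
\section{Proof of Lemma \ref{exist}}
The equations for component $i$ involve only the components $1,\dots,i$. We may therefore assume that the components below $i$ have been constructed, and we drop the superscript $i$.

The set $\mathcal K=\{\sum_lg_l:g_l\in\cC_l\}$ is compact in the supremum norm, because $\sum c_l<\infty$. It is then compact for $\|\cdot\|_*$ as well, with the same topology. Consider the $\mathcal K$-valued processes $S(n)$ that are fixed measurable functions of $(Y_{n-1},Y_{n-2},\dots)$. They form a complete metric space with distance
\[
\bigl(\E\|S(0)-S'(0)\|_*^2\bigr)^{1/2}.
\]

Given such a process $S$, define $X_{n,i}$ and $\xi_l(n)$ by (\ref{sample}) and (\ref{xi}). As in Section 4, $\xi_l(n)$ is a martingale difference. Now solve (\ref{feed}) successively for $l=M,M+1,\dots$, with $S_l=w_M+\dots+w_l$. The right side of (\ref{feed}) contracts the variable $w_l(n)\in\cC_l$ by the factor $1-\gamma_l$. So there is a unique solution on $\Z$, obtained by starting from $0$ at a time tending to $-\infty$. It is a fixed measurable function of the past.

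Put $\mathcal TS=\sum_lw_l$. A fixed point of $\mathcal T$ solves our equations, so it suffices to show that $\mathcal T$ is a contraction. Let $\delta$ denote the difference between the quantities produced by two inputs $S$ and $S'$.

\medskip\noindent\emph{Sampling.} Let $t,t'$ be the two solutions of (\ref{sample}). Insert $t$ in the equation for $t'$, whose left side has derivative at least $\frac12$. This gives
\[
|t-t'|\le2|\delta G(X_{n,<i},t)|.
\]
The point $(X_{n,<i},t\bmod1)$ has conditional density at most $\frac32$, and $\|\delta G\|_2=\|S-S'\|_*$. Hence
\[
\E|t-t'|^2\le6\,\E\|S-S'\|_*^2 .
\]
The $k$-th Fourier coefficient of $\delta\xi_l(n)$ is $\delta\overline{e_k(X_n)}$ minus its conditional mean. Its mean square is at most $(2\pi k_i)^2\E|t-t'|^2$. Therefore
\begin{equation}\label{dxi}
\E\|\delta\xi_l\|_*^2\le6d_l\,\E\|S-S'\|_*^2 .
\end{equation}

\medskip\noindent\emph{Energy inequality.} The projection does not increase distances, and $\delta\xi_l(n)$ has conditional mean zero. So
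\[
\E\|\delta w_l(n+1)\|_*^2\le\E\|\delta w_l(n)-\gamma_l\,\delta S_l(n)\|_*^2+\gamma_l^2\,\E\|\delta\xi_l(n)\|_*^2 .
\]
By stationarity the terms $\E\|\delta w_l\|_*^2$ cancel, which leaves
\[
2\,\E(\delta w_l,\delta S_l)_*\le\gamma_l\,\E\|\delta S_l\|_*^2+\gamma_l\,\E\|\delta\xi_l\|_*^2 .
\]
Since $\delta S_{l-1}=\delta S_l-\delta w_l$, we have $2(\delta w_l,\delta S_l)_*\ge\|\delta S_l\|_*^2-\|\delta S_{l-1}\|_*^2$. Thus
\[
(1-\gamma_l)\,\E\|\delta S_l\|_*^2\le\E\|\delta S_{l-1}\|_*^2+\gamma_l\,\E\|\delta\xi_l\|_*^2 .
\]
Iterate from $\delta S_{M-1}=0$, use (\ref{par}) and (\ref{dxi}), and let $l\to\infty$. We obtain
\[
\E\|\mathcal TS-\mathcal TS'\|_*^2\le12\sum_{l\ge M}l^{-7}\;\E\|S-S'\|_*^2 .
\]
The factor is less than $1$, which proves the lemma.

\section{Proof of Lemma \ref{rare}}
Fix $i$ and drop it from the notation. Put $\Delta_l=l^2L_l$. We prove by induction on $l$ the stronger statement that, for every $n$,
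\begin{equation}\label{claim}
\Pr\bigl(w_l\text{ is clipped at some step in }[n,n+\Delta_l)\bigm|\cF_{n-2\Delta_l}\bigr)\le e^{-l^2}.
\end{equation}
Let $W=[n-\Delta_l,n+\Delta_l)$ and $\epsilon=c_l/20$. Call an interval $I\subset W$ \emph{short} if it contains at most $L_l$ steps. Consider two events:
\begin{itemize}
\item[$\mathcal A$:] $\|\sum_{t\in I}\xi_j(t)\|_\infty\le\epsilon L_l$ for every short $I$ and for $j=l-1,l$.
\item[$\mathcal B$:] all steps in $W$ at which $w_{l-1}$ is clipped lie in one interval of length $3\Delta_{l-1}$.
\end{itemize}
For $l=M$ the conditions on level $l-1$ are omitted, and $S_{M-1}=0$. We show that each event fails with conditional probability at most $\frac12e^{-l^2}$, and that together they exclude clipping.

\medskip\noindent\emph{The event $\mathcal A$.} Freedman's inequality \cite{freedman} concerns a martingale started at $0$, with increments bounded by $R$ and conditional variances summing to at most $V$. It states that the martingale exceeds $\lambda$ in modulus with probability at most $2\exp\{-\lambda^2/(2V+2R\lambda)\}$.

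For fixed $x$, the values $\xi_j(t)(x)$ are martingale differences bounded by $2d_l$. Their conditional variances are at most $\frac32\|D_j\|_2^2\le\frac32d_l$. For a short interval and $\lambda=\epsilon L_l/2$, the probability is thus at most
\[
2\exp\{-\epsilon^2L_l/(16d_l)\}\le2e^{-l^3/6400}.
\]
Elements of $V_l$ have degree at most $K_l$ in each variable, and $2\pi sK_l\le L_l/2$. By Bernstein's inequality for derivatives, their supremum norm is at most twice their maximum modulus on the grid of mesh $1/L_l$. There are $L_l^s$ grid points and at most $2\Delta_lL_l$ short intervals. So $\mathcal A$ fails with conditional probability at most
\[
8l^2L_l^{s+2}e^{-l^3/6400}\le\tfrac12e^{-l^2}
\]
for large $l$.

\medskip\noindent\emph{The event $\mathcal B$.} Write $\Delta'=\Delta_{l-1}$, and divide time into blocks $[a\Delta',(a+1)\Delta')$ with $a\in\Z$. For large $l$, at most $l^6$ blocks meet $W$, and each of them has $(a-2)\Delta'\ge n-2\Delta_l$.

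Call block $a$ bad if $w_{l-1}$ is clipped in it. This event belongs to $\cF_{(a+1)\Delta'}$. By the induction hypothesis, its probability given $\cF_{(a-2)\Delta'}$ is at most $e^{-(l-1)^2}$. Two given blocks whose indices differ by at least $3$ are therefore both bad with conditional probability at most $e^{-2(l-1)^2}$. If there is no such pair, then $\mathcal B$ holds. So $\mathcal B$ fails with conditional probability at most
\[
l^{12}e^{-2(l-1)^2}\le\tfrac12e^{-l^2}
\]
for large $l$.

\medskip\noindent\emph{No clipping on $\mathcal A\cap\mathcal B$.} Put $g(t)=\xi_l(t)-S_{l-1}(t)$. Then (\ref{feed}) reads
\[
w_l(t+1)=P_l[(1-\gamma_l)w_l(t)+\gamma_lg(t)].
\]
On a short interval $[t_0,t_1)$ in which $w_{l-1}$ is not clipped, summing (\ref{feed}) at level $l-1$ gives
\[
\sum_tS_{l-1}(t)=\sum_t\xi_{l-1}(t)-L_{l-1}\{w_{l-1}(t_1)-w_{l-1}(t_0)\}.
\]
On $\mathcal B$, every short $I$ consists of at most two such intervals and at most $3\Delta_{l-1}$ other steps. At those other steps we use $\|S_{l-1}\|_\infty\le1$. Hence, on $\mathcal A\cap\mathcal B$,
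\begin{equation}\label{gsum}
\Bigl\|\sum_{t\in I}g(t)\Bigr\|_\infty\le3\epsilon L_l+4L_{l-1}+3\Delta_{l-1}\le4\epsilon L_l .
\end{equation}
The last step holds for large $l$, since $4L_{l-1}+3\Delta_{l-1}\le7l^{-3}L_l$.

Let $v$ solve the unprojected recursion $v(t+1)=(1-\gamma_l)v(t)+\gamma_lg(t)$ for $t\in W$, with $v(n-\Delta_l)=0$. Then
\[
v(t)=\gamma_l\sum_{n-\Delta_l\le t'<t}(1-\gamma_l)^{t-1-t'}g(t').
\]
Cut this sum into pieces of $L_l$ steps, counting backward from $t-1$. In piece $a=0,1,\dots$ the factors $(1-\gamma_l)^{t-1-t'}$ are monotone and at most $e^{-a}$. Summation by parts and (\ref{gsum}) give
\[
\|v(t)\|_\infty\le4\epsilon\sum_{a\ge0}e^{-a}<c_l/2\qquad(n-\Delta_l\le t\le n+\Delta_l).
\]
So $v$ stays in $\cC_l$ and also solves the projected recursion. By contraction,
\[
\|w_l(t)-v(t)\|_*\le(1-\gamma_l)^{\Delta_l}c_l\le e^{-l^2}c_l\qquad(n\le t<n+\Delta_l).
\]
On $V_l$ we have $\|\cdot\|_\infty\le2\pi K_l\sqrt{d_l}\,\|\cdot\|_*\le L_l^2\|\cdot\|_*$. Moreover, $L_l^2e^{-l^2}\le\frac12$ for large $l$. For these $t$, the argument of $P_l$, which equals
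\[
v(t+1)+(1-\gamma_l)\{w_l(t)-v(t)\},
\]
therefore has supremum norm at most $c_l$. It lies in $\cC_l$ and is not clipped. This proves (\ref{claim}) and the lemma.

\end{document}
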